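\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\db}{\overline\partial}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sect}[1]{\par\bigskip\noindent{\large\bfseries #1}\par\nobreak\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bfseries #1.}\ }
\newenvironment{stmt}[1]{\head{#1}\itshape}{\par\medskip}

\title[Demailly's Hermitian-Yang-Mills systems]
{A short proof of the local solvability of Demailly's
Hermitian-Yang-Mills systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a holomorphic vector bundle $E$ with ample determinant over a
projective manifold. Demailly attached differential systems of
Hermitian-Yang-Mills type to the Nakano, dual Nakano and Griffiths
positivity of $E\otimes(\det E)^t$, and showed that they can be made
elliptic, invertible and solvable on a short interval of values of $t$.
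We give a simpler proof by eliminating the trace free part of the unknown.
For the symbol, this shows that ellipticity is automatic, so that no
distortion function is needed. For the linearized operator, it reduces
invertibility to an integration by parts and a Neumann series.

\smallskip\noindent
{\sc MSC Classification 2020.} 32J25, 53C07
\end{abstract}

\maketitle

\sect{1. Introduction}

Throughout this note, $E$ is a holomorphic vector bundle of rank $r$ over a
projective manifold $X$ of dimension $n$, and $\det E$ is ample. Given a
smooth hermitian metric $h$ with Chern curvature $\Theta_h=i\nabla_h^2$, and
a real number $t$, we put
\[
\omega_h=\tr\Theta_h,\qquad
\theta_{t,h}=\Theta_h+t\,\omega_h\otimes\Id
=\Theta_h^\circ+c\,\omega_h\otimes\Id,\qquad c=t+\frac1r.\tag{1.1}
\]
The symbol $^\circ$ denotes the trace free part. The tensor
$\theta=\theta_{t,h}$ is formally the curvature of $E\otimes(\det E)^t$.
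Write $\theta=i\sum\theta_{jk}\,dz_j\wedge d\bar z_k$, and
$\theta_{jkpq}=\langle\theta_{jk}e_p,e_q\rangle_h$ in an orthonormal frame
$(e_p)$ of $E$.

\begin{stmt}{1.2. Definition}
Nakano, dual Nakano and Griffiths positivity are the following conditions:

{\rm(a)} $\theta>_N0$ if the matrix
$[\theta]_N=(\theta_{jkpq})_{(j,p),(k,q)}$ is positive definite;

{\rm(b)} $\theta>_{N^*}0$ if the matrix
$[\theta]_{N^*}=(\theta_{jkqp})_{(j,p),(k,q)}$ is positive definite;

{\rm(c)} $\theta>_G0$ if the $(1,1)$-form
$\theta_e=\langle\theta e,e\rangle_h$ is positive for all $e\neq0$.

\noindent Once $P\in\{N,N^*,G\}$ is fixed, we call $(t,h)$ admissible if
$\theta_{t,h}>_P0$, and we write $E\otimes(\det E)^t>_P0$ if such a metric
$h$ exists.
\end{stmt}

Each of (a) and (b) implies (c). For an admissible pair, the form
$\tr\theta_{t,h}=rc\,\omega_h$ is positive. Since $\det E$ is ample, it
follows that $c>0$ and that $\omega_h$ is a K\"ahler form.

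Griffiths [Gri69] asked whether every ample bundle is Griffiths positive, and
Demailly [Dem21] proposed to attack this by a continuity method. His first
systems were studied by Pingali [Pin23], Mandal [Man23] and Murakami [Mur25],
who used them to reprove the case of curves. The recent preprints [DuX26] and
[OAI26] answer Griffiths' question negatively on surfaces. There remains the
problem of finding the values of $t$ for which $E\otimes(\det E)^t>_P0$. For
this problem, [Dem22] introduces the volume forms
\[
\begin{aligned}
\Phi_P(\theta)&=(\det[\theta]_P)^{1/r}\;
i\,dz_1\wedge d\bar z_1\wedge\dots\wedge i\,dz_n\wedge d\bar z_n
\qquad(P=N,N^*),\\
\Phi_{G,s}(\theta)&=\Big(\int_{|e|_h=1}(\theta_e^{\,n})^{-s}\,
d\sigma(e)\Big)^{-1/s},
\end{aligned}\tag{1.3}
\]
where $\sigma$ is the invariant probability measure on the sphere. When
$P=G$, we fix any $s>0$ and let $\Phi_P$ stand for $\Phi_{G,s}$.

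Fix an admissible pair $(t_0,h_*)$, and set $\omega_*=\omega_{h_*}$ and
$\varphi_h=\log(\det h/\det h_*)$. Demailly's system
$\mathrm{YM}_{P,\beta}(t)$ is
\begin{align*}
\Phi_P(\theta_{t,h})&=e^{-\lambda\varphi_h}\,
(\Omega/\omega_h^n)^\beta\,\Omega,\tag{YM}\\
(\omega_h^{n-1}\wedge\Theta_h^\circ)/\omega_h^n
&=-\varepsilon\,A(z,\varphi_h)\,(\log H^{-1}h)^\circ.\tag{YM$^\circ$}
\end{align*}
Here $A$ is any smooth positive function on $X\times\R$. The data to be
arranged are the constants $\beta\ge0$ and $\varepsilon,\lambda>0$, the volume
form $\Omega$ and the reference metric $H$.

Call a smooth metric $h$ \emph{$K$-bounded} if $|h|_{C^2}\le K$ and
$|h^{-1}|_{C^2}\le K$, in the norms given by $h_*$ and $\omega_*$. Let
\[
S_K=\big\{(t,h)\;;\ -1/r<t\le t_0+1,\ \ h\text{ is $K$-bounded},\ \
\theta_{t,h}\ge_PK^{-1}\omega_*\otimes\Id\big\}.\tag{1.4}
\]
We write $W^k$ for the $L^2$ Sobolev spaces and fix a H\"older exponent
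$0<\alpha<1$. The following statement is the main theorem of [Dem22]
(Theorem 1.15), in the detailed form of Theorems 3.8 and 3.25 of that paper.

\begin{stmt}{1.5. Theorem}
Assume that $E\otimes(\det E)^{t_0}>_P0$, where $P$ is $N$, $N^*$ or $G$, and
let $(t_0,h_*)$ be any admissible pair.

{\rm(a)} For every $\beta\ge0$, the system is elliptic at every admissible
pair. This remains true if $e^{-\lambda\varphi_h}$ and the right hand side of
{\rm(YM$^\circ$)} are replaced by any smooth expressions of order at most $1$
in $h$, respectively positive and trace free hermitian.

{\rm(b)} There are constants $\beta_0(K)$, $\varepsilon_0(A,K)$ and
$\lambda_0(A,K,\beta)$ with the following property. If $\beta>\beta_0$,
$\varepsilon>\varepsilon_0$, $\lambda>\lambda_0$ and $H$ is $K$-bounded, then
at every $(t,h)\in S_K$ the linearization of the system, written in the form
{\rm(2.1)}, is an isomorphism $W^{k+2}\to W^k$ and
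$C^{k+2,\alpha}\to C^{k,\alpha}$ for all $k\ge0$.

{\rm(c)} Take $K$ large, $\beta,\varepsilon,\lambda$ as in {\rm(b)}, and
$\Omega,H$ as in {\rm(3.5)}. There are $\delta_0>0$ and a $C^{2,\alpha}$
neighborhood of $h_*$ in which $\mathrm{YM}_{P,\beta}(t)$ has exactly one
solution $h_t$ for each $t\in[t_0-\delta_0,t_0+\delta_0]$. One has
$h_{t_0}=h_*$ and $(t,h_t)\in S_K$, and $h_t(z)$ is $C^\infty$ in $(t,z)$.
\end{stmt}

As in [Dem22], uniqueness is local. Part (a) is stronger than the original
statement, which requires $\beta$ to exceed a distortion function. The number
$\beta_0$ is explicit, but its formula is not Demailly's. Complements 3.6,
which are not used in the proof, compare our normalizations with his and
show that local solvability holds for every $\beta\ge0$.

The argument of [Dem22] expands the symbol in coordinates for each
functional, dominates its off-diagonal blocks by means of three distortion
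functions, and then applies G\aa rding's inequality to the coupled system. We
instead solve the linearized trace free equation and substitute the result
into the scalar one. In the symbol, the coupling terms then add up to a
diagonal block of $\theta_{t,h}$, which is positive, so there is nothing to
estimate. In the operator, they become a perturbation of
$\beta\Delta+\lambda$ of relative norm less than~$1$. The three functionals
are treated together. The curvature enters only through sup norms, which
makes the uniformity on $S_K$ immediate.

Several ideas are borrowed. On curves, the nonlinear trace free equation can
itself be substituted into the determinant, as is done in [Pin23] and
[Mur25]. Comparing an operator with the Laplacian through an $L^2$ identity
for the Hessian is the method of Cordes, Miranda and Talenti, extended to
systems by Campanato; see [MPS00] and [Kat14]. Demailly suggested that a
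Bochner formula might give explicit constants [Dem22, Remark 3.31]. The
logarithmic term in (YM$^\circ$) comes from Uhlenbeck and Yau [UhY86], and the
device of fitting $H$ to a given initial metric appears in [L\"uT95]. From
analysis we use only the implicit function theorem, the invertibility of
positive self-adjoint operators of Laplace type, and regularity for elliptic
systems [Mor66, Chapter~6].

\sect{2. Linearization and ellipticity}

Fix an admissible pair $(t,h)$ and drop the subscripts $t,h$. All norms refer
to $\omega$ and $h$. Pointwise formulas are written in coordinates such that
$\omega=i\sum dz_j\wedge d\bar z_j$ at the given point. For
$\eta=i\sum\eta_{jk}\,dz_j\wedge d\bar z_k$ we have
$\Lambda\eta=\sum\eta_{jj}$ and $|\eta|^2=\sum|\eta_{jk}|^2$, with the
Hilbert-Schmidt norm on endomorphisms. If $\eta$ is scalar valued, we put
$\eta\cdot\Theta^\circ=\sum\eta_{kj}\Theta^\circ_{jk}$.

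Let $a=nA(z,\varphi)$ and $a'=n\,\partial_\varphi A(z,\varphi)$. The system
says that the two expressions
\[
Q_\R=\log\frac{\Phi_P(\theta)}\Omega+\beta\log\frac{\omega^n}\Omega
+\lambda\varphi,\qquad
Q^\circ=a^{-1}\Lambda\Theta^\circ+\varepsilon\,(\log H^{-1}h)^\circ\tag{2.1}
\]
vanish. Any other metric is of the form $he^u$ with $u$ an $h$-hermitian
endomorphism, which we identify with the pair
\[
f=\tr u,\qquad v=u^\circ.
\]
Since $e^{u/2}:(E,he^u)\to(E,h)$ is an isometry, the map
\[
F(t,u)=\big(Q_\R(t,he^u),\ e^{u/2}\,Q^\circ(he^u)\,e^{-u/2}\big)\tag{2.2}
\]
takes its values in the same fixed space of pairs. The \emph{linearization}
at $(t,h)$ is $d_uF(t,0)$. We denote by $\delta$ the derivative at $u=0$,
endomorphisms being always conjugated as in (2.2). Writing
$\nabla=\partial+\db$ for the Chern connection on $\mathrm{End}\,E$, we set
\[
D=\tfrac i2(\db\partial-\partial\db),\qquad
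\Delta=\Lambda D=\tfrac12\nabla^*\nabla,\qquad
\ell=(d\log\Phi_P)_\theta.\tag{2.3}
\]
The second expression for $\Delta$ follows from the K\"ahler identities. On
functions, $D=-i\partial\db$. The pointwise linear form $\ell$ is well
defined because $\Phi_P$ is smooth and positive on the open cone of
$P$-positive tensors.

\begin{stmt}{2.4. Lemma}
One has
\begin{align*}
\delta Q_\R&=(\beta\Delta+\lambda)f+\ell\,(Dv+c\,Df\otimes\Id),\\
a\,\delta Q^\circ&=(\Delta+\varepsilon M)v-Df\cdot\Theta^\circ-fZ.
\end{align*}
Here $Z=(a'/a)\Lambda\Theta^\circ$, and $M\ge a$ is a symmetric operator of
order $0$ which depends smoothly on $(z,h(z),H(z))$.
\end{stmt}

\begin{proof}
From $\Theta_{he^u}=\Theta+i\db(e^{-u}\partial e^u)$ and
$[\Theta,u]=i(\partial\db+\db\partial)u$ we get
\[
\delta\Theta=i\db\partial u+\tfrac12[u,\Theta]=Du.
\]
Hence $\delta\omega=Df$ and $\delta\Theta^\circ=Dv$. It follows that
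\[
\delta\theta=Dv+c\,Df\otimes\Id,\qquad
\delta\log\omega^n=\Delta f,\qquad
\delta(\Lambda\Theta^\circ)=\Delta v-Df\cdot\Theta^\circ,
\]
where the last term is the variation of the inverse metric in $\Lambda$.
Also $\delta\varphi=f$ and $\delta a=a'f$.

It remains to vary the logarithm. After conjugation, $g=H^{-1}h$ becomes
$e^{u/2}ge^{u/2}$, so $\delta g=\frac12(ug+gu)$. In an orthonormal eigenbasis
of $g$, with eigenvalues $g_p$, the divided difference formula for the
derivative of a matrix function gives
\[
(\delta\log g)_{pq}=\frac{\log g_p-\log g_q}{g_p-g_q}\cdot
\frac{g_p+g_q}2\,u_{pq}=(x\coth x)\,u_{pq},\qquad
x=\tfrac12\log\frac{g_p}{g_q}.
\]
The factors $x\coth x$ are symmetric in $p,q$, at least $1$, and equal to $1$
when $g_p=g_q$. Thus $u\mapsto\delta\log g$ is symmetric, is at least $1$, and
fixes $\Id$. We take for $M$ its restriction to trace free endomorphisms,
multiplied by $a$.
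\end{proof}

\begin{proof}[Proof of Theorem {\rm1.5\,(a)}]
After scaling and a unitary change of coordinates, we may assume that the
given nonzero real covector has $(1,0)$-part $dz_1$. The symbol of $D$ is
then multiplication by $\chi=i\,dz_1\wedge d\bar z_1$. By Lemma 2.4, the
symbol of the linearization is
\[
(f,v)\longmapsto\Big(\beta f+\ell\big(\chi\otimes(v+cf\,\Id)\big),\ \
a^{-1}\big(v-f\,\Theta^\circ_{11}\big)\Big).\tag{2.5}
\]
Terms of order at most $1$ do not affect it. An element of its kernel
satisfies $v=f\Theta^\circ_{11}$. By (1.1) this means
$v+cf\,\Id=f\,\theta_{11}$, and so
\[
\big(\beta+\ell(\chi\otimes\theta_{11})\big)f=0.\tag{2.6}
\]
The endomorphism $\theta_{11}$ is positive definite by Griffiths positivity.
Moreover, $\ell(\eta)>0$ whenever $\eta=\chi\otimes Y$ with $Y$ positive
definite. Indeed, for $P=N,N^*$ we have
$\ell(\eta)=\frac1r\tr([\theta]_P^{-1}[\eta]_P)$, and $[\eta]_P$ is
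semipositive and nonzero. For $P=G$, $\ell(\eta)$ is the mean of the positive
numbers $n\,\theta_e^{\,n-1}\wedge\eta_e/\theta_e^{\,n}$ with the weight
$(\theta_e^{\,n})^{-s}d\sigma(e)$. So (2.6) gives $f=0$, and then $v=0$.
\end{proof}

\head{2.7. Remark}
Up to a scalar factor, the second component of (2.5) is the symbol of the
operator $(3.16^\circ)$ of [Dem22]. Formula $(3.17^\circ)$ printed there
contains an additional multiple of $f\Lambda\Theta^\circ$. That term would
arise from dividing by $\Omega$, rather than by $\omega^n$, in (YM$^\circ$).

\sect{3. Invertibility and existence of solutions}

We keep the notation of \S2, and write $\|\cdot\|$ for $L^2$ norms and
$|\cdot|_\infty$ for sup norms. Let $m=\min_Xa$. For
$\beta,\lambda,\varepsilon>0$, the operators
\[
B=\beta\Delta+\lambda\quad\text{(acting on $f$)},\qquad
R=\Delta+\varepsilon M\quad\text{(acting on $v$)}
\]
are self-adjoint, positive and of Laplace type. They are therefore
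isomorphisms $W^2\to L^2$.

\begin{stmt}{3.1. Lemma}
For $f,v\in W^2$ one has $\beta\|Df\|\le\|Bf\|$ and $\lambda\|f\|\le\|Bf\|$.
Moreover, with a constant $C_n$ depending only on $n$,
\[
\|Dv\|\le\|Rv\|\qquad\text{as soon as}\qquad
\varepsilon\ge\frac{C_n|\Theta^\circ|_\infty}m
+\frac{|\nabla M|_\infty^2}{4m^3}.
\]
\end{stmt}

\begin{proof}
By density we may take $f$ and $v$ smooth. We first check that
\[
\|Df\|=\|\Delta f\|,\qquad
\|Dv\|^2\le\|\Delta v\|^2+C_n|\Theta^\circ|_\infty\|\nabla v\|^2.\tag{3.2}
\]
This is trivial if $n=1$. If $n\ge2$, a $(1,1)$-form with
$\eta_{jk}^*=\eta_{kj}$ satisfies
\[
n(n-1)\tr(\eta\wedge\eta)\wedge\omega^{n-2}
=\sum_{j,k}\tr(\eta_{jj}\eta_{kk}-\eta_{jk}\eta_{kj})\,\omega^n
=(|\Lambda\eta|^2-|\eta|^2)\,\omega^n.
\]
Apply this to $\eta=Dv=\nabla\gamma$, where $\gamma=\frac i2(\partial-\db)v$.
Since $d\omega=0$, Stokes' formula gives
\[
\int_X\tr(\nabla\gamma\wedge\nabla\gamma)\wedge\omega^{n-2}
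=\int_X\tr(\gamma\wedge\nabla^2\gamma)\wedge\omega^{n-2}.
\]
As $i\nabla^2\gamma=[\Theta^\circ,\gamma]$ and $|\gamma|=\frac12|\nabla v|$, we
obtain the inequality in (3.2). For a function there is no curvature term,
and we obtain the equality.

Now $\|Bf\|^2=\beta^2\|Df\|^2+\beta\lambda\|\nabla f\|^2+\lambda^2\|f\|^2$,
which proves the assertions on $f$. Similarly,
\begin{align*}
\|Rv\|^2&=\|\Delta v\|^2
+\varepsilon\langle\nabla v,\nabla(Mv)\rangle_{L^2}+\varepsilon^2\|Mv\|^2\\
&\ge\|\Delta v\|^2+\varepsilon m\|\nabla v\|^2
-\varepsilon|\nabla M|_\infty\|v\|\,\|\nabla v\|+\varepsilon^2m^2\|v\|^2\\
&\ge\|\Delta v\|^2
+\Big(\varepsilon m-\frac{|\nabla M|_\infty^2}{4m^2}\Big)\|\nabla v\|^2,
\end{align*}
and we conclude by (3.2).
\end{proof}

\begin{proof}[Proof of Theorem {\rm1.5\,(b)}]
Let $\varepsilon$ be as in Lemma 3.1. We must solve $\delta Q_\R=y$ and
$a\,\delta Q^\circ=y^\circ$ for given $y,y^\circ\in L^2$. The second equation
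is equivalent to $v=R^{-1}(y^\circ+Df\cdot\Theta^\circ+fZ)$. The first then
becomes
\[
(B+T)f=y-\ell(DR^{-1}y^\circ),\qquad
Tf=\ell\big(c\,Df\otimes\Id+DR^{-1}(Df\cdot\Theta^\circ+fZ)\big).
\]
Put $b=|\ell|_\infty(c\sqrt r+|\Theta^\circ|_\infty)$ and
$b'=|\ell|_\infty|Z|_\infty$. By Lemma 3.1, $DR^{-1}$ has norm at most $1$ on
$L^2$, and
\[
\|Tf\|\le b\,\|Df\|+b'\|f\|
\le\Big(\frac b\beta+\frac{b'}\lambda\Big)\|Bf\|.\tag{3.3}
\]
If $b/\beta+b'/\lambda<1$, a Neumann series inverts $B+T=(1+TB^{-1})B$, so
the linearization is an isomorphism $W^2\to L^2$. It has smooth coefficients
and is elliptic by part (a). Elliptic regularity therefore makes it an
isomorphism between the other spaces in the statement.

It remains to see that the constants are uniform on $S_K$. On this set
$\Theta$ is bounded, and taking the trace in (1.4) gives
$c\,\omega\ge K^{-1}\omega_*$ with $c$ bounded above. Hence $\omega$ is
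uniformly equivalent to $\omega_*$, and in orthonormal frames $\theta$ stays
in a compact subset of the $P$-positive cone. Thus $|\ell|_\infty$,
$|\Theta^\circ|_\infty$ and $b$ are bounded in terms of $K$. The numbers $b'$,
$1/m$ and $|\nabla M|_\infty$ are bounded in terms of $A$ and $K$, the last
because it involves only one derivative of $h$ and $H$. We choose
$\varepsilon_0(A,K)\ge1$ above all the resulting thresholds in Lemma 3.1,
and set
\[
\beta_0=\sup_{S_K}b,\qquad
\lambda_0=\frac\beta{\beta-\beta_0}\,\sup_{S_K}b'.\tag{3.4}
\]
Then $\beta>\beta_0$ and $\lambda>\lambda_0$ imply $b/\beta+b'/\lambda<1$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm1.5\,(c)}]
Define
\[
\Omega=\Big(\frac{\Phi_P(\theta_{t_0,h_*})}{\omega_*^n}\Big)^{1/(1+\beta)}
\omega_*^n,\qquad H=h_*e^{w/\varepsilon},\qquad
w=\frac{\omega_*^{n-1}\wedge\Theta^\circ_{h_*}}{A(z,0)\,\omega_*^n}.\tag{3.5}
\]
The endomorphism $w$ is $h_*$-hermitian and trace free, and
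$\log H^{-1}h_*=-w/\varepsilon$. Hence $h_*$ solves both equations at
$t=t_0$. Take $K$ so large that $(t_0,h_*)$ satisfies the inequalities
defining $S_K$ strictly, and that all the metrics $h_*e^{w/\varepsilon}$ with
$\varepsilon\ge1$ are $K$-bounded. This choice does not depend on
$\beta,\varepsilon,\lambda$, which we now take as in (b).

The map $F$ of (2.2), based at $h=h_*$, is smooth from a neighborhood of
$(t_0,0)$ in $\R\times C^{2,\alpha}$ to $C^{0,\alpha}$. It vanishes at
$(t_0,0)$, and $d_uF(t_0,0)$ is invertible by (b). The implicit function
theorem gives a locally unique solution $h_t=h_*e^{u_t}$, smooth in $t$ with
values in $C^{2,\alpha}$. For $t$ near $t_0$ the strict inequalities persist.
By (a), $h_t$ is then a $C^{2,\alpha}$ solution of a smooth elliptic system,
so it is smooth, and $(t,h_t)\in S_K$. Finally, (b) allows us to apply the
implicit function theorem at each $(t,h_t)$ in every space $C^{k+2,\alpha}$.
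By local uniqueness, $t\mapsto h_t$ is smooth with values in all these
spaces.
\end{proof}

\head{3.6. Complements}
(a) \emph{The choice of $H$ and the size of $\beta$.} In [Dem22] the
reference metric is $H=h_*$. With that choice, $h_*$ solves (YM$^\circ$) only
if $w=0$, which is why we adjusted $H$ in (3.5). One can nevertheless keep
$H=h_*$, and even allow any $\beta\ge0$, by quoting the following classical
resolvent estimate ([See67]; see also [Shu01, \S9]). Let $L$ be a second order
operator with smooth coefficients on a vector bundle over a closed manifold,
whose symbol at nonzero covectors has no eigenvalue in $]-\infty,0]$. Then
for large $\varepsilon$ the map $L+\varepsilon:W^{k+2}\to W^k$ is bijective,
and
\[
\|u\|_{W^{k+2}}+\varepsilon\|u\|_{W^k}\le C_k\|(L+\varepsilon)u\|_{W^k}
\]
with $C_k$ independent of $\varepsilon$.

Take $H=h_*$, $\lambda=\varepsilon$, and $\Omega$ as in (3.5). The map (2.2)
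based at $h_*$ is then $F(t,u)=F_0(t,u)+\varepsilon u$, with $F_0$ independent
of $\varepsilon$. The operator $L=d_uF_0(t_0,0)$ has symbol (2.5). An
eigenvector with eigenvalue $-\rho\le0$ would satisfy
$v=\kappa f\Theta^\circ_{11}$ with $\kappa=1/(1+a\rho)$, and then
\[
\big(\beta+\rho+\ell(\chi\otimes Y)\big)f=0,\qquad
Y=\kappa\,\theta_{11}+(1-\kappa)c\,\Id>0.
\]
This is impossible, so the estimate applies. Fix $k>n$, so that $F_0$ is
smooth near $(t_0,0)$ from $\R\times W^{k+2}$ to $W^k$. Solutions are the
fixed points of
\[
u\longmapsto(L+\varepsilon)^{-1}\big(Lu-F_0(t,u)\big).
\]
For $|t-t_0|\le\delta_0$, this map has derivative of norm at most $\frac12$ on
a small ball of $W^{k+2}$, where $\delta_0$ and the ball do not depend on
$\varepsilon$. It moves the origin by $O(1/\varepsilon)$, since $F_0(t,0)$ is
smooth. For large $\varepsilon$ there is thus exactly one solution in the
ball. It depends smoothly on $t$, its linearization is invertible, and it is
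smooth by elliptic regularity. In this variant one has
$h_{t_0}=h_*+O(1/\varepsilon)$.

\smallskip\noindent
(b) \emph{The division by $A$.} Theorem 3.25 of [Dem22] linearizes
$aQ^\circ/n$ instead of $Q^\circ$. This makes no difference at a solution, or
when $A$ is independent of $\varphi$. In general it replaces $Z$ by
$-\varepsilon a'(\log H^{-1}h)^\circ$. Our proof applies unchanged, and (3.4)
then gives a bound $\lambda_0$ proportional to $\varepsilon$.

This dependence on $\varepsilon$ is missing from (3.29) and (3.30) of
[Dem22], but for that form of the operator it cannot be avoided. To see this,
let $E=\mathcal L^3\oplus\mathcal L$, where $\mathcal L$ is a positive line
bundle on a curve, and let $H=h_*$ be the induced metric. Take $P=N$,
$t=t_0=0$, $A=e^{-\mu\varphi}$ with $\mu>1+3\beta/4$, and $h=h_*e^J$ with
$J=\mathrm{diag}(1,-1)$. If $\Delta f=\nu f$, the pair $(f,xfJ)$ lies in the
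kernel as soon as
\[
\beta\nu+\lambda+\tfrac43\nu(1-x)=0,\qquad
(\nu+\varepsilon)x-\tfrac14\nu-\varepsilon\mu=0.
\]
For any fixed $\lambda$, these equations give
$x=1+\frac34(\beta+\lambda/\nu)$ and $\varepsilon=\nu(x-\frac14)/(\mu-x)$,
which tends to $+\infty$ with the eigenvalue $\nu$.

\end{document}
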